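\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\POL}{P_{\mathrm{OL}}}
\newcommand{\tp}{^{\mathsf{T}}}

\begin{document}
\title{Exact Capacity of Gaussian Broadcast Channels with Feedback and Three or More Receivers at Separated Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the memoryless Gaussian broadcast channel (BC) with $K\geq 3$ receivers, private messages, and perfect feedback. We show that the Ozarow--Leung outer bound is attained exactly, at finite power, on open parts of the boundary of the capacity region. For three receivers with arbitrary noise variances, this determines the capacity region everywhere except where two rates differ by less than a constant. With equal variances and $R_1\geq R_2\geq R_3$, it suffices that $R_2-R_3\geq\log 3$. As the power grows, the determined share of the boundary tends to one for $K=3$, and it stays bounded away from zero for every $K$.

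We use two schemes. The first is linear and consists of nested all-pass filters that solve a Nevanlinna--Pick problem. Its error probability decays doubly exponentially, and it extends to almost every noise correlation. The second replaces the outermost filter by a codeword that carries the message of one receiver and, at no cost in rate, relays that receiver's outputs to another. The case of equal rates, and with it the sum capacity, is not settled here.
\end{abstract}

\section{Introduction}
The subject of this paper is the Gaussian broadcast channel (BC) with $K\geq3$ receivers, in which the transmitter sends an independent message to each receiver and observes all past outputs. Feedback enlarges the capacity region of this channel. Determining the enlarged region has been an open problem since Ozarow and Leung \cite{OL} discovered the effect in 1984.

Most known codes for this channel are linear and descend from the Schalkwijk--Kailath scheme \cite{SK}. They include the codes of \cite{OL,Kramer} and the control-theoretic codes of \cite{Elia,AMF}. Belhadj Amor, Steinberg, and Wigger \cite{BSW} proved that linear feedback achieves the same rates on the BC as on the dual multiple-access channel. This gives the linear-feedback region for two receivers and the linear-feedback sum capacity for $K$ identical receivers. Nonlinear block-Markov schemes appear in \cite{SW,VP,WW}.

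The standard converse is due to \cite{OL} and was extended to $K$ receivers in \cite{Kramer}. It hands the outputs of Receivers $1,\ldots,k-1$ to Receiver~$k$. The new channel is physically degraded, so feedback does not enlarge its capacity region \cite{ElGamal}. We call the result the \emph{Ozarow--Leung bound}. The actual receivers never see each other's outputs, so one might expect this bound to be loose at every finite power. The known matching results for independent noises are asymptotic: the sum capacity approaches that of fully cooperating receivers as the power tends to infinity \cite{GLSW,AMF}. Wu, Minero, and Wigger \cite{WMW} used the bound for a negative result. They showed that linear schemes with a message point cannot achieve capacity when several receivers want the \emph{same} message.

We prove that the Ozarow--Leung bound is exact whenever the rates are sufficiently separated. For three receivers, constant gaps between the rates suffice. For example, with unit noise variances the rates $(\log6,\log6,\log2)$ require a power of exactly $1961$. Without feedback they require $5183$, and the full-cooperation bound only shows that more than $1727$ is needed. For $K\geq3$ receivers with independent noises, we know of no earlier exact boundary point at which all rates are positive.

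The reason for this tightness is as follows. We pass the fed-back noises through $K$ nested all-pass filters, where the $k$-th filter has gain $e^{R_k}$. Every such cascade consumes exactly the power in the Ozarow--Leung bound, so the phases of the filters are free. We choose them so that, at the zeros of filter $l$, filter $l-1$ forwards precisely the noise that Receiver~$l$ is missing and all filters further out are transparent. The whole noise at Receiver~$l$ is then divisible by filter $l$. On a finite block this leaves a few almost noiseless directions, which together carry $R_l$ nats per channel use. The requirements on the phases form an interpolation problem, which is solvable when the rates decrease quickly enough.

The outermost filter has the most to do, and our second scheme replaces it by a codeword. The codeword carries the message of Receiver~1 plus, modulo an integer, a description of that receiver's earlier outputs. Receiver~1 subtracts the description. Receiver~2 does not know the message of Receiver~1, but that message has been cancelled in advance inside its own message points. This layer must be decoded by two receivers, which is the task at which linear schemes fail \cite{WMW}.

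Several ingredients are borrowed. Message points are from \cite{SK}. Interpolation constraints and all-pass factors were used for feedback codes by Elia \cite{Elia} and Kim \cite{Kim}. Relaying quantized outputs through the transmitter is from \cite{SW,WW}, and the use of modular sums is in the spirit of \cite{NG}. The interpolation problem is solved with a form of Schur's algorithm \cite{Garnett}.

Section~\ref{sec:setup} defines the channel, and Section~\ref{sec:outer} recalls the outer bound. Section~\ref{sec:results} states the results and what they leave open. Theorems~\ref{thm:lin} and~\ref{thm:dig} are proved in Sections~\ref{sec:lin} and~\ref{sec:dig}.

\emph{Notation:} Logarithms are natural. Vectors over a block of channel uses are bold, and $\|\cdot\|$ is the Euclidean norm. For a function $g$ on the unit circle we write $\langle g\rangle:=\frac1{2\pi}\int_{-\pi}^{\pi}g(e^{\mathrm{i}\omega})\,d\omega$. Constants in $O(\cdot)$ do not depend on the blocklength $n$. We abbreviate $a_k:=e^{R_k}$.

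\section{Setup}\label{sec:setup}
\subsection{System Model and Capacity Region}
At time $i$, Receiver $k\in\{1,\ldots,K\}$ observes
\begin{equation}
Y_{k,i}=X_i+Z_{k,i},
\end{equation}
where $Z_{k,i}$ is centered Gaussian of variance $\sigma_k^2>0$. The noises are independent over time and, except in Theorem~\ref{thm:corr}, across receivers. No ordering of the variances is assumed, so every statement below applies to every labeling of the receivers.

The messages $M_1,\ldots,M_K$ are independent of each other and of the noises, and $M_k$ is uniform over $\lfloor e^{nR_k}\rfloor$ values. The input $X_i$ is a function of the messages and of all outputs before time $i$. It must satisfy
\begin{equation}
\frac1n\sum_{i=1}^n\mathbb{E}[X_i^2]\leq P.
\end{equation}
Receiver~$k$ guesses $M_k$ from its own outputs. A tuple $R=(R_1,\ldots,R_K)$ is achievable if the probability that some receiver errs can be made to vanish as $n\to\infty$. The capacity region $\mathcal{C}(P)$ is the closure of the set of achievable tuples. We describe it through the minimum power
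\begin{equation}
P^\star(R):=\inf\{P\colon R\in\mathcal{C}(P)\}.
\end{equation}

\subsection{Linear-Feedback Schemes with Message Points}
We call a scheme \emph{linear} if each message is mapped to a fixed number of real message points, and each input is a linear function of these points and of the past outputs. The transmitter knows its own inputs, so it can equivalently use the past noises. The decoders are unrestricted.

\section{For Comparison: Receivers with Nested Observations}\label{sec:outer}
A receiver that sees the first $k$ outputs combines them into $X+\bar Z_k$, where
\begin{equation}\label{eq:Nk}
N_k:=\Big(\sum_{j=1}^k\sigma_j^{-2}\Big)^{-1},\qquad \bar Z_k:=N_k\sum_{j=1}^k\frac{Z_j}{\sigma_j^2}.
\end{equation}
Here we omit the time index. Set $N_{K+1}:=0$ and $\bar Z_{K+1}:=0$, and define
\begin{equation}\label{eq:POL}
\POL(R):=\sum_{k=1}^K(N_k-N_{k+1})\,e^{2(R_1+\cdots+R_k)}-\sigma_1^2 .
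\end{equation}

\begin{Lemma}[Ozarow--Leung bound \cite{OL,Kramer}]\label{lem:outer}
For every $R$ and every labeling of the receivers, $P^\star(R)\geq\POL(R)$.
\end{Lemma}
\begin{proof}
For completeness, a proof is given in Appendix~\ref{app:outer}.
\end{proof}

The same quantities organize our schemes. Since $\operatorname{Cov}(\bar Z_j,\bar Z_k)=N_{\max\{j,k\}}$, the variables
\begin{equation}
G_k:=\bar Z_k-\bar Z_{k+1},\qquad k=1,\ldots,K,
\end{equation}
are independent and have variances $N_k-N_{k+1}$. For $l\geq2$ let
\begin{equation}
\theta_l:=\frac{\sigma_l^2}{N_l}=1+\sigma_l^2\sum_{j<l}\sigma_j^{-2}>1 .
\end{equation}
With equal variances, $\theta_l=l$. By \eqref{eq:Nk}, $\bar Z_l=\bar Z_{l-1}+(Z_l-\bar Z_{l-1})/\theta_l$, that is, $Z_l=\bar Z_{l-1}-\theta_lG_{l-1}$. Together with $Z_1=\sum_kG_k$, this gives for every $l$
\begin{equation}\label{eq:Zl}
Z_l=\sum_{k=1}^K(1-t_{lk})G_k,\qquad
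t_{lk}:=\begin{cases}1,&k\leq l-2,\\ \theta_l,&k=l-1,\\ 0,&k\geq l.\end{cases}
\end{equation}

\section{Main Results}\label{sec:results}
Throughout, all private rates are positive. We first define the separation condition. For $l\geq2$, the function
\begin{equation}
\delta_l(\tau):=\frac{(\theta_l-1)\tau}{\theta_l-\tau^2}
\end{equation}
is an increasing bijection of $[0,1]$ and satisfies $\delta_l(\tau)\leq\tau$. Starting from $\rho_K:=e^{-R_K}$, define for $l=K,\ldots,2$
\begin{equation}\label{eq:tau}
\tau_l:=\delta_l^{-1}(\rho_l),\qquad \rho_{l-1}:=\tau_l\,e^{-R_{l-1}} .
\end{equation}
All these numbers lie in $(0,1)$, and $\tau_l$ depends only on the rates $R_l,\ldots,R_K$. The separation condition for Receiver~$k<K$ is
\begin{equation}\label{eq:sep}
R_k\geq\log\frac{\theta_{k+1}}{\tau_{k+1}} .
\end{equation}
Since $\tau_l\geq\rho_l$, we have $\tau_{k+1}\geq e^{-(R_{k+1}+\cdots+R_K)}$. So \eqref{eq:sep} is implied by the simpler condition
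\begin{equation}\label{eq:simple}
R_k\geq R_{k+1}+\cdots+R_K+\log\theta_{k+1}.
\end{equation}

\begin{Theorem}\label{thm:lin}
If \eqref{eq:sep} holds for $k=1,\ldots,K-1$, then
\begin{equation}
P^\star(R)=\POL(R).
\end{equation}
At this power, every tuple whose rates are strictly smaller than those of $R$ is achieved by a linear scheme whose error probability decays doubly exponentially in the blocklength.
\end{Theorem}
\begin{proof}
See Section~\ref{sec:lin}.
\end{proof}

The rates in Theorem~\ref{thm:lin} need not be large. If $R$ is fixed and all ratios $\sigma_{k+1}^2/\sigma_k^2$ tend to $0$, then every $\theta_l$ and $\tau_l$ tends to $1$, and \eqref{eq:sep} eventually holds.

With a nonlinear scheme, $R_1$ has to be compared with $R_2$ alone.

\begin{Theorem}\label{thm:dig}
Let \eqref{eq:sep} hold for $k=2,\ldots,K-1$, and suppose that
\begin{itemize}
\item[(a)] $\sigma_2^2\leq\sigma_1^2$ and $R_1\geq R_2$, or
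\item[(b)] $R_1\geq R_2+\log(12\theta_2)$.
\end{itemize}
Then $P^\star(R)=\POL(R)$.

If in case (a) $\sigma_1^2$ is the largest noise variance, the result extends to an additional common message of any rate $R_0$, which all receivers decode. The minimum power is then $\POL(R_0+R_1,R_2,\ldots,R_K)$.
\end{Theorem}
\begin{proof}
See Section~\ref{sec:dig}.
\end{proof}

For three receivers, only strips of constant width remain.

\begin{corollary}\label{cor:three}
Let $K=3$, and label the receivers so that $R_1\geq R_2\geq R_3$. If
\begin{equation}
R_1-R_2\geq\log(12\theta_2)\quad\text{and}\quad R_2-R_3\geq\log\theta_3,
\end{equation}
then $P^\star(R)=\POL(R)$. If all noise variances equal $\sigma^2$, then the single condition
\begin{equation}\label{eq:three}
e^{R_2}\geq e^{R_3}+\sqrt{e^{2R_3}+3}
\end{equation}
suffices, and
\begin{equation}
P^\star(R)=\sigma^2\Big(\tfrac12e^{2R_1}+\tfrac16e^{2(R_1+R_2)}+\tfrac13e^{2(R_1+R_2+R_3)}-1\Big).
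\end{equation}
Condition \eqref{eq:three} holds whenever $R_2-R_3\geq\log3$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:dig} and \eqref{eq:simple}. For equal variances use case (a). There $c=3/\tau_3$ solves $c^2-2e^{R_3}c-3=0$, so \eqref{eq:sep} for $k=2$ is \eqref{eq:three}.
\end{proof}

Call a point $r$ of the probability simplex a \emph{direction}. Let $\mathcal{D}_K$ be the set of directions that, after relabeling, satisfy $r_1>r_2$ and $r_k>r_{k+1}+\cdots+r_K>0$ for $2\leq k\leq K-1$.

\begin{corollary}\label{cor:share}
Fix arbitrary noise variances and $r\in\mathcal{D}_K$, with the labeling above. For all sufficiently large $P$, the boundary point of $\mathcal{C}(P)$ in direction $r$ is $sr$, where $s$ solves $\POL(sr)=P$. The set $\mathcal{D}_K$ is open and nonempty. Its share of the volume of the simplex is $1$ for $K=3$, $2/3$ for $K=4$, and $5/18$ for $K=5$.
\end{corollary}
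\begin{proof}
For large $s$, the tuple $sr$ satisfies the hypotheses of Theorem~\ref{thm:dig}(b), by \eqref{eq:simple}. Moreover, $\POL(sr)$ increases strictly and continuously to infinity in $s$.

The sorted coordinates of a uniform direction are proportional to $\sum_{j=k}^KE_j/j$, where the $E_j$ are independent standard exponentials. For $K=3$ the conditions hold almost surely. For $K=4$ they reduce to $E_2/2>E_4/4$, which has probability $2/3$. For $K=5$ they reduce to $E_3/3>E_5/5$ and $E_2/2>E_4/4+2E_5/5$. This event has probability $\mathbb{E}[e^{-7E_5/5-E_4/2}]=5/18$.
\end{proof}

Tightness does not rely on independence of the noises. If $(Z_1,\ldots,Z_K)$ has a positive definite covariance matrix $\Sigma$, let $\bar Z_k$ be the minimum-variance combination of $Z_1,\ldots,Z_k$ whose coefficients sum to one. Let $N_k$ be its variance, and define $\POL$ by \eqref{eq:POL}.

\begin{Theorem}\label{thm:corr}
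For Lebesgue-almost every $\Sigma$ there is a constant $c$ such that $P^\star(R)=\POL(R)$ whenever $R_k\geq R_{k+1}+\cdots+R_K+c$ for all $k<K$.
\end{Theorem}
\begin{proof}
See Appendix~\ref{app:corr}.
\end{proof}

These results do not give the whole capacity region. They leave open the strips excluded in Corollary~\ref{cor:three}, which contain the equal-rate point. For $K\geq4$ they also leave open, at high power, the directions outside $\mathcal{D}_K$. We do not claim that the bound is tight there, nor that our conditions are necessary.

\section{Proof of Theorem~\ref{thm:lin}}\label{sec:lin}
By Lemma~\ref{lem:outer}, only achievability has to be shown.

\subsection{Nested All-Pass Filters}\label{sec:filters}
A \emph{filter} is a real rational function of the delay variable $\zeta$ that has no poles in $|\zeta|\leq1$. It is \emph{all-pass} if its modulus is $1$ on $|\zeta|=1$. We write $f\equiv g\pmod b$ if $(f-g)/b$ is a filter. Such congruences can be added and multiplied.

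An all-pass filter maps the closed unit disc into itself. Hence $\Phi\circ u$ is all-pass whenever $\Phi$ and $u$ are. If also $u\equiv\rho\pmod b$ for a constant $\rho\in[-1,1]$, then
\begin{equation}\label{eq:comp}
\Phi\circ u\equiv\Phi(\rho)\pmod b,
\end{equation}
because $(\Phi(\zeta)-\Phi(\rho))/(\zeta-\rho)$ is a filter. For $x\in(-1,1)$, the filter $\mu_x(\zeta):=(x+\zeta)/(1+x\zeta)$ is all-pass, and its inverse under composition is $\mu_{-x}$.

\begin{Lemma}\label{lem:two}
Let $\rho\in(0,1)$ and $x,y\in(-1,1)$ satisfy $|x-y|/(1-xy)\leq\rho$. Then some all-pass filter $\Phi$ has $\Phi(0)=x$ and $\Phi(\rho)=y$.
\end{Lemma}
\begin{proof}
The number $s:=\mu_{-x}(y)/\rho$ lies in $[-1,1]$. Let $g:=s$ if $|s|=1$, and $g:=\mu_s\circ\mu_{-\rho}$ otherwise. Take $\Phi(\zeta):=\mu_x(\zeta g(\zeta))$.
\end{proof}

\begin{Lemma}\label{lem:filters}
Let $k_0\in\{1,2\}$, and let \eqref{eq:sep} hold for $k_0\leq k\leq K-1$. Then there are all-pass filters $b_{k_0},\ldots,b_K$ with $a_kb_k(0)=1$ for all $k\geq k_0$ and, for $k_0\leq k<l\leq K$,
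\begin{equation}\label{eq:cong}
a_kb_k\equiv\begin{cases}\theta_l,&l=k+1,\\ 1,&l\geq k+2,\end{cases}\pmod{b_l}.
\end{equation}
\end{Lemma}
\begin{proof}
Put $b_{K+1}:=\zeta$, so that a congruence modulo $b_{K+1}$ prescribes the value at $0$. We construct $b_K,b_{K-1},\ldots$ in turn. Along with $b_l$ we construct an all-pass filter $u_l$ such that
\begin{equation}\label{eq:ul}
u_l\equiv0\pmod{b_l},\qquad u_l\equiv\rho_l\pmod{b_m}\quad\text{for }l<m\leq K+1.
\end{equation}
To start, let $b_K=u_K:=\mu_{\rho_K}$.

Suppose that $b_l$ and $u_l$ are given, with $l>k_0$. For $x,y$ equal to $\tau$ and $\tau/\theta_l$ in either order, the ratio in Lemma~\ref{lem:two} equals $\delta_l(\tau)$. It is therefore at most $\rho_l$ for every $\tau\in(0,\tau_l]$. By \eqref{eq:sep}, $\theta_l/a_{l-1}\leq\tau_l$. Applying Lemma~\ref{lem:two} with $\tau=\theta_l/a_{l-1}$ and with $\tau=\tau_l$ gives all-pass filters $\Phi$ and $\Psi$ with
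\begin{equation}
\Phi(0)=\frac{\theta_l}{a_{l-1}},\qquad\Phi(\rho_l)=\frac1{a_{l-1}},\qquad\Psi(0)=\frac{\tau_l}{\theta_l},\qquad\Psi(\rho_l)=\tau_l .
\end{equation}
Set $b_{l-1}:=\Phi\circ u_l$. By \eqref{eq:comp} and \eqref{eq:ul}, it has the required congruences and the required value at $0$.

Finally, set $u_{l-1}:=b_{l-1}\cdot(\Psi\circ u_l)$. Modulo $b_l$ it is congruent to $\Phi(0)\Psi(0)$, and modulo each $b_m$ with $m>l$ it is congruent to $\Phi(\rho_l)\Psi(\rho_l)$. Both products equal $\tau_l/a_{l-1}=\rho_{l-1}$. Thus \eqref{eq:ul} holds for $l-1$.
\end{proof}

\subsection{Message Points}\label{sec:points}
For a filter $f=\sum_mf_m\zeta^m$, let $\mat{T}(f)$ be the $n\times n$ lower-triangular Toeplitz matrix with entries $f_{i-j}$. Then $\mat{T}(fg)=\mat{T}(f)\mat{T}(g)$. The operator norm of $\mat{T}(f)$ is at most $\max_{|\zeta|=1}|f|$, and its squared Frobenius norm is at most $n\langle|f|^2\rangle$.

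\begin{Lemma}\label{lem:svd}
Let $b$ be an all-pass filter of degree $d$ with $b(0)=e^{-r}$, where $r>0$. For every $n\geq d$ there are orthonormal vectors $\vect{e}_1,\ldots,\vect{e}_d\in\mathbb{R}^n$ such that the numbers $s_j:=\|\mat{T}(b)\tp\vect{e}_j\|$ satisfy
\begin{equation}
0<s_j\leq1,\qquad\prod_{j=1}^ds_j=e^{-nr}.
\end{equation}
\end{Lemma}
\begin{proof}
Identify $x\in\mathbb{R}^n$ with a polynomial of degree less than $n$. Write the power series $bx$ as $\mat{T}(b)x+y$, where $y$ collects the terms of order at least $n$. By Parseval's identity, $\|x\|^2=\|\mat{T}(b)x\|^2+\|y\|^2$.

Let $b=q_1/q_2$ with polynomials of degree at most $d$. Then $q_2y=q_1x-q_2\cdot(\mat{T}(b)x)$ is a polynomial of degree less than $n+d$ that is divisible by $\zeta^n$. So the linear map $x\mapsto y$ has rank at most $d$. It follows that all singular values of $\mat{T}(b)$ are at most $1$, and that at most $d$ of them differ from $1$. Their product is $\det\mat{T}(b)=e^{-nr}$. Take the left singular vectors of the $d$ smallest singular values.
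\end{proof}

Fix a small $\epsilon>0$. With a filter $b$ as in Lemma~\ref{lem:svd} we associate the integers
\begin{equation}
L_j:=\max\{1,\lfloor e^{-n\epsilon}/s_j\rfloor\},\qquad j=1,\ldots,d.
\end{equation}
Since $\max\{1,\lfloor x\rfloor\}\geq x/2$,
\begin{equation}\label{eq:count}
\prod_{j=1}^dL_j\geq2^{-d}e^{n(r-d\epsilon)}.
\end{equation}
A message is a tuple $(m_1,\ldots,m_d)$ with $m_j\in\{0,\ldots,L_j-1\}$. It is represented by the vector
\begin{equation}\label{eq:U}
\vect{U}:=\sum_{j=1}^d\frac{m_j}{L_j}\,\vect{e}_j,\qquad\|\vect{U}\|\leq\sqrt d .
\end{equation}

Call a random vector $\vect{W}\in\mathbb{R}^n$ \emph{regular} if, given the messages, it is Gaussian, and its mean has norm $O(1)$ and its covariance matrix has operator norm $O(1)$. Let $\vect{W}$ be regular and $L_j\geq2$. Then $L_js_j\leq e^{-n\epsilon}$. So, given the messages, $L_j\vect{e}_j\tp\mat{T}(b)\vect{W}$ is Gaussian with mean and standard deviation $O(e^{-n\epsilon})$. Hence
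\begin{equation}\label{eq:small}
\big|L_j\,\vect{e}_j\tp\mat{T}(b)\vect{W}\big|<\tfrac14\qquad\text{for all $j$ with }L_j\geq2,
\end{equation}
except with a probability that is doubly exponentially small in $n$. When \eqref{eq:small} holds, a receiver that observes
\begin{equation}\label{eq:obs}
\vect{Y}=-\vect{U}+\mat{T}(b)\vect{W}
\end{equation}
recovers each $m_j$ with $L_j\geq2$ by rounding $-L_j\vect{e}_j\tp\vect{Y}$.

\subsection{Transmission and Analysis}\label{sec:linscheme}
Take $b_1,\ldots,b_K$ from Lemma~\ref{lem:filters}, and define
\begin{equation}
\Pi_k:=\prod_{j=1}^ka_jb_j .
\end{equation}
Then $\Pi_k(0)=1$, and $|\Pi_k|=a_1\cdots a_k$ on the unit circle. Moreover, for all $k$ and $l$,
\begin{equation}\label{eq:key}
\Pi_k\equiv t_{lk}\pmod{b_l}.
\end{equation}
For $k<l$ this follows by multiplying the congruences \eqref{eq:cong}. For $k\geq l$ it holds because $b_l$ is a factor of $\Pi_k$.

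Represent $M_l$ by a vector $\vect{U}_l$ as in \eqref{eq:U}, using the filter $b_l$. Let $\tilde{\vect{Z}}_l:=\vect{Z}_l+\vect{U}_l$. Form $\tilde{\vect{G}}_k$ from the $\tilde{\vect{Z}}_l$ in the same way as $G_k$ is formed from the $Z_l$. The transmitter sends
\begin{equation}\label{eq:X}
\vect{X}=\sum_{k=1}^K\mat{T}(\Pi_k-1)\,\tilde{\vect{G}}_k .
\end{equation}
The matrices in \eqref{eq:X} are strictly lower triangular. So $X_i$ depends only on the messages and on noises before time $i$, and the scheme is linear.

By \eqref{eq:Zl}, Receiver~$l$ observes
\begin{equation}\label{eq:Y}
\vect{Y}_l=\vect{X}+\tilde{\vect{Z}}_l-\vect{U}_l=-\vect{U}_l+\sum_{k=1}^K\mat{T}(\Pi_k-t_{lk})\,\tilde{\vect{G}}_k .
\end{equation}
By \eqref{eq:key}, this has the form \eqref{eq:obs} with $b=b_l$ and the regular vector
\begin{equation}
\vect{W}=\sum_{k=1}^K\mat{T}\Big(\frac{\Pi_k-t_{lk}}{b_l}\Big)\tilde{\vect{G}}_k .
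\end{equation}
Receiver~$l$ thus decodes with doubly exponentially small error probability. By \eqref{eq:count}, its rate is at least $R_l-O(\epsilon)$ for large $n$.

It remains to bound the energy. The $G_k$ are independent, the vectors $\vect{U}_l$ have bounded norm, and $\langle|\Pi_k-1|^2\rangle=\langle|\Pi_k|^2\rangle-1$ because $\Pi_k(0)=1$. Therefore
\begin{equation}\label{eq:energy}
\mathbb{E}\|\vect{X}\|^2\leq n\sum_{k=1}^K(N_k-N_{k+1})\big(\langle|\Pi_k|^2\rangle-1\big)+O(1)=n\POL(R)+O(1).
\end{equation}
After appending $\lceil\epsilon n\rceil$ silent channel uses, the scheme meets the power constraint $\POL(R)$ for large $n$. Since $\epsilon$ is arbitrary, Theorem~\ref{thm:lin} follows.

\section{Proof of Theorem~\ref{thm:dig}: A Digital Outermost Layer}\label{sec:dig}
Again only achievability is needed. We write $\theta:=\theta_2=1+\sigma_2^2/\sigma_1^2$. The digital layer relies on the following form of the Gaussian coding theorem.

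\begin{Lemma}\label{lem:code}
Let $S_C$ and $S$ be continuous nonnegative power spectra, let $\eta>0$, and let
\begin{equation}
r<\tfrac12\Big\langle\log\Big(1+\frac{S_C}{S+\eta}\Big)\Big\rangle .
\end{equation}
Draw at most $e^{nr}$ codewords $\vect{c}(w)$ independently, each a length-$n$ segment of a centered stationary Gaussian process of spectrum $S_C$. Suppose that a receiver observes $\vect{c}(w)+\vect{N}+\vect{E}$, where:
\begin{itemize}
\item the index $w$ is independent of the codebook;
\item $\vect{N}$ is a segment of a centered stationary Gaussian process of spectrum $S$, independent of $w$ and the codebook;
\item $\mathbb{E}\|\vect{E}\|^2=O(1)$, and given $w$ the observation is independent of the other codewords.
\end{itemize}
Then $w$ can be decoded with an error probability that tends to $0$.
\end{Lemma}
\begin{proof}
See Appendix~\ref{app:code}.
\end{proof}

\subsection{Code Construction}
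\subsubsection{Filters}
Take $b_2,\ldots,b_K$ from Lemma~\ref{lem:filters} with $k_0=2$. Put $u:=\zeta\,b_3\cdots b_K$. In place of $a_1b_1$ we use the filter
\begin{equation}
F:=1\quad\text{in case (a)},\qquad F:=\frac{1-2\theta u}{1-u/2}\quad\text{in case (b)}.
\end{equation}
Since $u$ is all-pass and $u(0)=0$, we have $\langle u^m\rangle=0$ for all $m\geq1$. So $u$ is uniformly distributed on the unit circle when $\zeta$ is. It follows that
\begin{equation}
\alpha:=\langle\log|F|\rangle
\end{equation}
equals $0$ in case (a) and $\log(2\theta)$ in case (b).

In both cases $F$ has no zeros on the unit circle, $F(0)=1$, and $F\equiv1\pmod{b_l}$ for $l\geq3$. In case (b), $F$ is divisible by the all-pass filter $b_1:=\mu_{1/(2\theta)}(-u)$, which has $b_1(0)=e^{-\alpha}$. Now define
\begin{equation}
\Pi_k':=\prod_{j=2}^ka_jb_j,\qquad\Pi_k:=F\,\Pi_k',
\end{equation}
where $\Pi_1'=1$. The congruences \eqref{eq:key} still hold for $l\geq3$, and in case (b) also for $l=1$. They need not hold for $l=2$. The digital layer repairs this.

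\subsubsection{Spectra}
Let
\begin{equation}
p:=\sum_{k=1}^K(N_k-N_{k+1})\,e^{2(R_2+\cdots+R_k)}\geq\sigma_1^2,
\end{equation}
so that $\POL(R)=pa_1^2-\sigma_1^2$. The stationary version of the noise term in \eqref{eq:Y} has spectrum
\begin{equation}
S_l:=\sum_{k=1}^K(N_k-N_{k+1})\,|\Pi_k-t_{lk}|^2 .
\end{equation}
Using $N_1-N_2=\sigma_1^2/\theta$, we find
\begin{equation}\label{eq:S12}
S_1=p|F|^2,\qquad S_2=S_1+\Delta,\qquad\Delta:=\sigma_1^2\,(\theta-2\operatorname{Re}F).
\end{equation}
Both spectra are strictly positive. The codewords will have spectrum
\begin{equation}
S_C:=p\,(a_1^2-|F|^2).
\end{equation}
This is nonnegative, because in case (b) we have $|F|\leq6\theta\leq a_1$ on the unit circle. Set $R_{\mathrm d}:=R_1-\alpha$. In both cases
\begin{equation}\label{eq:Rd}
R_{\mathrm d}\geq R_2 .
\end{equation}

\begin{Lemma}\label{lem:both}
For $l=1,2$ we have $\frac12\langle\log(1+S_C/S_l)\rangle\geq R_{\mathrm d}$.
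\end{Lemma}
\begin{proof}
For $l=1$, \eqref{eq:S12} gives equality. In case (a), $\Delta=\sigma_2^2-\sigma_1^2\leq0$, which settles $l=2$.

In case (b), let $x:=\Delta/(pa_1^2)$ and $y:=\Delta/(p|F|^2)$. Then
\begin{equation}\label{eq:xy}
\Big\langle\log\Big(1+\frac{S_C}{S_2}\Big)\Big\rangle=2R_{\mathrm d}+\langle\log(1+x)\rangle-\langle\log(1+y)\rangle .
\end{equation}
From $|\Delta|\leq13\theta\sigma_1^2$ and $a_1\geq12\theta$ we get $|x|\leq\frac{13\sigma_1^2}{144\,\theta p}<\frac12$. Hence
\begin{equation}\label{eq:xbound}
\log(1+x)\geq-2|x|\geq-\frac{13}{72}\cdot\frac{\sigma_1^2}{\theta p}.
\end{equation}
On the unit circle,
\begin{equation}
\frac1F=\frac1{4\theta}-\Big(1-\frac1{4\theta}\Big)\sum_{m\geq1}(2\theta u)^{-m}.
\end{equation}
Therefore $\langle1/F\rangle=1/(4\theta)$ and, since $\theta>1$,
\begin{equation}
\theta\,\langle|F|^{-2}\rangle=\frac{5\theta-2}{4(4\theta^2-1)}\leq\frac5{16\theta}.
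\end{equation}
Consequently,
\begin{equation}\label{eq:ybound}
\langle\log(1+y)\rangle\leq\langle y\rangle=\frac{\sigma_1^2}{p}\Big\langle\frac{\theta}{|F|^2}-2\operatorname{Re}\frac1F\Big\rangle\leq-\frac3{16}\cdot\frac{\sigma_1^2}{\theta p}.
\end{equation}
As $3/16>13/72$, the claim follows from \eqref{eq:xy}, \eqref{eq:xbound}, and \eqref{eq:ybound}.
\end{proof}

\subsubsection{Messages and Codebooks}
Fix a small $\epsilon>0$ and an integer $B$. Communication takes $B+1$ blocks of length $n$, and each of the first $B$ blocks has fresh messages. We describe the messages of one such block.

For $l\geq3$, the message of Receiver~$l$ is represented by $\vect{U}_l$ as in \eqref{eq:U}, using $b_l$. In case (b), a part of the message of Receiver~1 is represented by $\vect{U}_1$ in the same way, using $b_1$. In case (a), $\vect{U}_1:=\vect{0}$.

From now on $d$, $\vect{e}_j$, and $L_j$ refer to $b_2$, and $j$ ranges over the indices with $L_j\geq2$. The message of Receiver~2 consists of symbols $m_j\in\{0,\ldots,L_j-1\}$. The remaining message of Receiver~1 consists of symbols $m_j'\in\{0,\ldots,4L_j-1\}$ and of an index $m''$ that takes
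\begin{equation}\label{eq:m2}
\Big\lfloor e^{n(R_{\mathrm d}-\epsilon/2)}\Big/\prod_j4L_j\Big\rfloor
\end{equation}
values. If the product in \eqref{eq:m2} is nonempty, it is at most $4^de^{n(R_2-\epsilon)}$. So by \eqref{eq:Rd}, the number \eqref{eq:m2} is at least $1$ for large $n$. The message points of Receiver~2 combine the symbols of both receivers:
\begin{equation}\label{eq:U2}
\vect{U}_2:=\sum_j\frac{(4m_j+m_j')\bmod4L_j}{4L_j}\,\vect{e}_j .
\end{equation}

For each block, draw an independent codebook of spectrum $S_C$ as in Lemma~\ref{lem:code}. Its codewords are indexed by pairs $w=((v_j)_j,m'')$ with $v_j\in\{0,\ldots,4L_j-1\}$. It thus has at most $e^{n(R_{\mathrm d}-\epsilon/2)}$ codewords.

Let $\mathcal{E}\subset\mathbb{R}^n$ be the span of the vectors that Lemma~\ref{lem:svd} provides for $b_3,\ldots,b_K$. Its dimension is $O(1)$.

\subsection{Transmission}
In a block with index $w$, let $\vect{C}$ be the projection of $\vect{c}(w)$ onto $\mathcal{E}^\perp$. If $\|\vect{C}\|^2>n(\langle S_C\rangle+\epsilon)$, replace $\vect{C}$ by $\vect{0}$. The transmitter sends
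\begin{equation}\label{eq:Xdig}
\vect{X}=\vect{C}+\sum_{k=1}^K\mat{T}(\Pi_k-1)\,\tilde{\vect{G}}_k,
\end{equation}
where $\tilde{\vect{G}}_k$ is formed from the noises and the vectors $\vect{U}_l$ of this block. As in \eqref{eq:Y},
\begin{equation}\label{eq:Ydig}
\vect{Y}_l=\vect{C}-\vect{U}_l+\sum_{k=1}^K\mat{T}(\Pi_k-t_{lk})\,\tilde{\vect{G}}_k .
\end{equation}
At the end of the block, the transmitter computes
\begin{align}
\boldsymbol{\Gamma}&:=\theta\,\mat{T}(F)^{-1}(\vect{Y}_1-\vect{C}+\vect{U}_1)-\vect{Y}_1-\vect{U}_1,\label{eq:Gamma}\\
v_j&:=\big(\lfloor4L_j\,\vect{e}_j\tp\boldsymbol{\Gamma}\rfloor+m_j'\big)\bmod4L_j .\label{eq:v}
\end{align}
The matrix $\mat{T}(F)$ is invertible because $F(0)=1$. The index of the \emph{next} block is $w=((v_j)_j,m'')$. The first block uses a fixed index, and in the last block all $\vect{U}_l$ are zero.

\subsection{Analysis}
\subsubsection{Receivers $l\geq3$}
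These receivers use only inner products with vectors in $\mathcal{E}$, to which $\vect{C}$ is orthogonal. Since \eqref{eq:key} holds for them, they decode as in Section~\ref{sec:linscheme}.

\subsubsection{The Indices}
By the weak law of large numbers for Gaussian quadratic forms, the probability that $\vect{C}$ is replaced by $\vect{0}$ vanishes. We count this event as an error and analyze the scheme without the replacement.

Extend the noises of a block to negative times by independent fictitious samples. Then \eqref{eq:Ydig} reads $\vect{Y}_l=\vect{c}(w)+\vect{N}+\vect{E}$, where $\vect{N}$ is stationary of spectrum $S_l$. The vector $\vect{E}$ consists of three terms, each of bounded expected squared norm:
\begin{itemize}
\item the component of $\vect{c}(w)$ in $\mathcal{E}$, which is bounded because $\dim\mathcal{E}=O(1)$;
\item the contribution of the vectors $\vect{U}_1,\ldots,\vect{U}_K$;
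\item the contribution of the fictitious samples, which is bounded because all impulse responses decay exponentially.
\end{itemize}
The index $w$ is independent of the current codebook and the current noises. By Lemma~\ref{lem:both}, Lemma~\ref{lem:code} applies with $r=R_{\mathrm d}-\epsilon/2$ and a sufficiently small $\eta$. So Receivers~1 and~2 decode the indices of all blocks with vanishing error probability.

\subsubsection{Receiver 1}
Knowing the index of a block, Receiver~1 subtracts $\vect{C}$. In case (b), it then decodes $\vect{U}_1$ as in Section~\ref{sec:linscheme}. It now knows every term in \eqref{eq:Gamma}, so it can compute $\boldsymbol{\Gamma}$. From the index of the next block it reads $m''$ and, by \eqref{eq:v}, all symbols $m_j'$.

\subsubsection{Receiver 2}
By \eqref{eq:Ydig},
\begin{align}
\mat{T}(F)^{-1}(\vect{Y}_1-\vect{C}+\vect{U}_1)&=\tilde{\vect{G}}_1+\sum_{k=2}^K\mat{T}(\Pi_k')\,\tilde{\vect{G}}_k,\\
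\vect{Y}_2-\vect{Y}_1-\vect{U}_1&=-\vect{U}_2-\theta\,\tilde{\vect{G}}_1 .
\end{align}
Adding $\theta$ times the first identity to the second cancels $\tilde{\vect{G}}_1$:
\begin{equation}
\vect{Y}_2+\boldsymbol{\Gamma}=-\vect{U}_2+\mat{T}(b_2)\vect{W},\qquad\vect{W}:=\theta\sum_{k=2}^K\mat{T}(\Pi_k'/b_2)\,\tilde{\vect{G}}_k .
\end{equation}
The vector $\vect{W}$ is regular. Let $f_j\in[0,1)$ be the fractional part of $4L_j\vect{e}_j\tp\boldsymbol{\Gamma}$. By \eqref{eq:U2} and \eqref{eq:v}, the symbol $m_j'$ cancels in
\begin{equation}\label{eq:dec2}
4L_j\,\vect{e}_j\tp\vect{Y}_2+v_j\equiv-4m_j-f_j+4L_j\,\vect{e}_j\tp\mat{T}(b_2)\vect{W}\pmod{4L_j}.
\end{equation}
Receiver~2 knows the left-hand side. When \eqref{eq:small} holds, the last two terms on the right sum to less than $2$ in absolute value. Rounding to the nearest multiple of $4$ then gives $m_j$.

\subsubsection{Power and Rates}
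Fix codebooks for which the total error probability vanishes. The vector $\vect{C}$ is determined before its block starts. It is therefore uncorrelated with the noise part of the sum in \eqref{eq:Xdig}, and the message part of that sum has bounded norm. As in \eqref{eq:energy}, each block has expected energy at most
\begin{equation}
n\big(\langle S_C\rangle+\epsilon\big)+n\big(p\langle|F|^2\rangle-\sigma_1^2\big)+O(\sqrt n)=n\big(\POL(R)+\epsilon\big)+O(\sqrt n).
\end{equation}
Appending $O(\epsilon n)$ silent channel uses per block brings the power below $\POL(R)$.

In each of the first $B$ blocks, Receiver~$l\geq2$ obtains at least $n(R_l-O(\epsilon))$ nats by \eqref{eq:count}. By \eqref{eq:count} and \eqref{eq:m2}, Receiver~1 obtains at least $n(\alpha+R_{\mathrm d}-O(\epsilon))=n(R_1-O(\epsilon))$ nats. Letting $n\to\infty$, then $\epsilon\to0$ and $B\to\infty$, shows that $R\in\mathcal{C}(\POL(R))$.

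\subsubsection{Common Message}
For the converse, apply Lemma~\ref{lem:outer} with the common message regarded as part of $M_1$.

For achievability, use the scheme of case (a) with $R_0+R_1$ in place of $R_1$. Since $R_1\geq R_2$, the index $m''$ has room for a common message of rate $R_0$. It remains to check that Receivers $l\geq3$ can decode the indices too.

Here $F=1$, so $S_C=p(e^{2(R_0+R_1)}-1)$ is constant. The sum in \eqref{eq:Xdig} has stationary power $p-\sigma_1^2$ and is uncorrelated with the current noise sample. Thus $\langle S_l\rangle=p-\sigma_1^2+\sigma_l^2\leq p$. By Jensen's inequality,
\begin{equation}
\tfrac12\Big\langle\log\Big(1+\frac{S_C}{S_l+\eta}\Big)\Big\rangle\geq\tfrac12\log\Big(1+\frac{S_C}{p+\eta}\Big).
\end{equation}
The right-hand side tends to $R_0+R_1$ as $\eta\to0$, so Lemma~\ref{lem:code} applies. This proves Theorem~\ref{thm:dig}.

\appendices
\section{Proof of Lemma~\ref{lem:outer}}\label{app:outer}
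The argument is that of \cite{Bergmans,ElGamal}. Consider codes of power $P$ with vanishing error probability. The subscript $[k]$ collects the components $1,\ldots,k$. For $j\in\{k-1,k\}$ let
\begin{equation}
\phi_{k,j}:=\frac1n\sum_{i=1}^n\Big(h\big(Y_{[k],i}\,\big|\,M_{[j]},Y_{[k]}^{i-1}\big)-h\big(Z_{[k],i}\big)\Big).
\end{equation}
By Fano's inequality and the independence of the messages,
\begin{equation}\label{eq:fano}
R_k-o(1)\leq\frac1nI\big(M_k;Y_{[k]}^n\,\big|\,M_{[k-1]}\big)=\phi_{k,k-1}-\phi_{k,k}.
\end{equation}
The differences of the first $k$ outputs are differences of noises, and these are independent of $\bar Z_k$. Hence, for any $V$ determined by the messages and the noises before time $i$,
\begin{equation}\label{eq:suff}
h\big(Y_{[k],i}\,\big|\,V\big)-h\big(Z_{[k],i}\big)=h\big(X_i+\bar Z_{k,i}\,\big|\,V\big)-\tfrac12\log(2\pi eN_k)\geq0 .
\end{equation}

Put $x_k:=N_ke^{2\phi_{k,k-1}}$ and $x_{K+1}:=0$. The maximum-entropy bound and Jensen's inequality give $x_1\leq P+\sigma_1^2$.

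For $k<K$, let $V_i:=(M_{[k]},Y_{[k+1]}^{i-1})$ and $h_i:=h(X_i+\bar Z_{k+1,i}\,|\,V_i)$. By \eqref{eq:suff}, the average of the $h_i$ is $\frac12\log(2\pi ex_{k+1})$. We have $\bar Z_{k,i}=\bar Z_{k+1,i}+G_{k,i}$, where $G_{k,i}$ is independent of $(X_i,\bar Z_{k+1,i},V_i)$. Conditioning on $V_i$ can only reduce entropy, so \eqref{eq:suff} and the conditional entropy power inequality give
\begin{align}
\phi_{k,k}+\tfrac12\log(2\pi eN_k)&\geq\frac1n\sum_{i=1}^n\tfrac12\log\big(e^{2h_i}+2\pi e(N_k-N_{k+1})\big)\nonumber\\
&\geq\tfrac12\log\big(2\pi e\,(x_{k+1}+N_k-N_{k+1})\big).\label{eq:epi}
\end{align}
The second step uses the convexity of the summand in $h_i$. For $k=K$, the resulting inequality \eqref{eq:epi} just says that $\phi_{K,K}\geq0$.

Combining \eqref{eq:fano} and \eqref{eq:epi},
\begin{equation}
x_k\geq e^{2R_k-o(1)}\,(x_{k+1}+N_k-N_{k+1}),\qquad k=1,\ldots,K.
\end{equation}
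Iterating and letting $n\to\infty$ yields $P\geq\POL(R)$. By continuity of $\POL$, this extends to the closure $\mathcal{C}(P)$.

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}
Let $\mat{K}_C$ and $\mat{K}$ be the $n\times n$ Toeplitz covariance matrices of the spectra $S_C$ and $S+\eta$. Define
\begin{equation}
\imath(\vect{c},\vect{y}):=\frac12\log\frac{\det(\mat{K}_C+\mat{K})}{\det\mat{K}}+\frac12\vect{y}\tp(\mat{K}_C+\mat{K})^{-1}\vect{y}-\frac12(\vect{y}-\vect{c})\tp\mat{K}^{-1}(\vect{y}-\vect{c}).
\end{equation}
This is the logarithm of the ratio of the densities of $\mathcal{N}(\vect{c},\mat{K})$ and $\mathcal{N}(\vect{0},\mat{K}_C+\mat{K})$ at $\vect{y}$. Fix $r'$ strictly between $r$ and the bound in the lemma. The decoder looks for the unique codeword with $\imath>nr'$.

For fixed $\vect{y}$, a random codeword satisfies $\mathbb{E}[e^{\imath(\vect{c},\vect{y})}]=1$. So the probability that some wrong codeword passes the test is at most $e^{n(r-r')}$.

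Now consider the transmitted codeword, first with $\vect{E}=\vect{0}$. By Szeg\H{o}'s theorem \cite{Gray}, the first term of $\imath$ divided by $n$ converges to $\frac12\langle\log(1+S_C/(S+\eta))\rangle$. The other two terms together have mean
\begin{equation}
\frac\eta2\operatorname{tr}\big(\mat{K}^{-1}-(\mat{K}_C+\mat{K})^{-1}\big)\geq0 .
\end{equation}
Their variance is $O(n)$, because all matrices involved have bounded operator norm. Adding $\vect{E}$ changes $\imath$ by at most a constant times $\|\vect{E}\|(\|\vect{c}(w)\|+\|\vect{N}\|+\|\vect{E}\|)$, which has expectation $O(\sqrt n)$. Hence the transmitted codeword passes the test with probability tending to $1$.

\section{Proof of Theorem~\ref{thm:corr}}\label{app:corr}
By minimality, $\bar Z_k$ is uncorrelated with all differences of $Z_1,\ldots,Z_k$. Hence $\operatorname{Cov}(\bar Z_j,\bar Z_k)=N_{\max\{j,k\}}$ as before. The $G_k$ are again independent, and Appendix~\ref{app:outer} applies without change.

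If $N_1>\cdots>N_K$, the $G_k$ span all the noises, and $Z_1-Z_l=\sum_kt_{lk}G_k$ for unique numbers $t_{lk}$. These vanish for $k\geq l$, because $Z_1-Z_l$ is uncorrelated with $\bar Z_l,\ldots,\bar Z_K$. The quantities $N_k-N_{k+1}$ and $t_{lk}$, $k<l$, are rational functions of $\Sigma$. By Section~\ref{sec:outer} they are nonzero for diagonal $\Sigma$, so they are nonzero for almost every $\Sigma$. Fix such a matrix.

Put $t_{l0}:=1$ and $b_{K+1}:=\zeta$. Let $\gamma_{kl}:=t_{lk}/t_{l,k-1}$ for $k<l\leq K$, and $\gamma_{k,K+1}:=1$. Section~\ref{sec:linscheme} applies as soon as there are all-pass filters with
\begin{equation}\label{eq:gen}
b_k\equiv\gamma_{kl}/a_k\pmod{b_l},\qquad k<l\leq K+1,
\end{equation}
because these congruences imply \eqref{eq:key} and $a_kb_k(0)=1$.

Let $\Lambda\geq1$ bound all $|\gamma_{kl}|$ and all $1/|\gamma_{kl}|$, and take $c:=K\log(4\Lambda)$. Start with $b_K:=\mu_{1/a_K}$, and suppose that $b_{k+1},\ldots,b_K$ have been found. For $k<j\leq K+1$ let
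\begin{equation}
\varepsilon_j:=\tfrac12(4\Lambda)^{-(K+1-j)}e^{-(R_j+\cdots+R_K)} .
\end{equation}
We claim that for any reals $x_j,\ldots,x_{K+1}$ of modulus at most $\varepsilon_j$, some all-pass filter is congruent to $x_m$ modulo $b_m$ for all $m\geq j$.

For $j=K+1$, take $\mu_{x_{K+1}}$. For smaller $j$, the numbers
\begin{equation}
x_m':=\frac{a_j\,\mu_{-x_j}(x_m)}{\gamma_{jm}},\qquad m>j,
\end{equation}
have modulus at most $4\Lambda a_j\varepsilon_j=\varepsilon_{j+1}$. By induction, some all-pass filter $g$ is congruent to $x_m'$ modulo $b_m$ for all $m>j$. By \eqref{eq:comp} and \eqref{eq:gen}, the filter $\mu_{x_j}\circ(b_jg)$ then proves the claim for $j$.

The rate condition gives $\Lambda/a_k\leq\varepsilon_{k+1}$. The claim with $j=k+1$ and $x_m=\gamma_{km}/a_k$ therefore provides $b_k$.

\end{document}
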